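\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathcal C}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\fin}{$\blacksquare$\medskip}

\begin{document}

\title[The Torelli problem and one odd theta function]{On the Torelli problem and the Nullwerte of one odd theta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the ideal of a canonical curve of any genus, over its field of definition, in terms of the derivatives at the origin of a single odd theta function. We prove that the derivatives of order at most five determine every curve of genus at least two, and that this order is optimal.
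\end{abstract}

\maketitle

\section{Introduction}

The equation of a smooth plane quartic can be written down from its period matrix. Gu\`ardia \cite[Theorem 1.1]{Guardia} does it with the gradients of seven odd theta functions, and his equation is defined, up to a scalar, over the field of definition of the curve. Much less is available in higher genus. There are formulas in Thetanullwerte for a generic curve of genus four (\cite{HPS}), and reconstructions from the theta hyperplanes for generic curves of genus four to seven (cf. \cite{Lehavi}, \cite{CL}). The singular points of the theta divisor provide equations (\cite{Green}, \cite{KS}), but locating them is a transcendental problem. Dubrovin's method (\cite{Dubrovin}, \cite{ACE}) applies to every canonical curve. It needs the derivatives up to order four of the $2^g$ theta functions of second order, and it returns quartics, not the quadrics and cubics which generate the ideal. The lack of an expression for the quadrics in terms of the period matrix is pointed out in \cite{MV}.

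We give such an expression for all non-hyperelliptic curves, using only one theta function. Let $\C$ be a curve of genus $g=n+1\ge2$ over a field $K\subset\CC$, let $(\Omega_1|\Omega_2)$ be the period matrix of a $K$-basis $\omega_1,\dots,\omega_g$ of differentials on a symplectic homology basis, and put $Z=\Omega_1^{-1}\Omega_2$. There is always an odd characteristic $w$ whose theta function has non-zero gradient at the origin (\cite[IIIb, \S1]{Mumford}). We take any such $w$ and write
$$
\theta(X):=\theta[w](\Omega_1^{-1}X;Z)=H+T+P+\cdots,
$$
where $H,T,P$ are forms of degrees $1,3,5$ in $X={}^t(X_1,\dots,X_g)$.

Choose linear coordinates $z_0=H$, $z=(z_1,\dots,z_n)$, and solve $\theta=0$ as $z_0=f(z)=f_3+f_5+\cdots$, with $f_j$ homogeneous of degree $j$. For $u\in\CC^n$ with invertible Hessian matrix $f_3''(u)$, let $\sum_k\lambda_k(u)\varepsilon^k$ be the value of
$$
\nabla f_3(u)\cdot z-f_3(z)-\varepsilon f_5(z)-\varepsilon^2f_7(z)-\cdots
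$$
at its critical point near $z=u$. The $\lambda_k$ are rational functions of $u$:
$$
\lambda_0=2f_3,\qquad\lambda_1=-f_5,\qquad\lambda_2=-f_7+\tfrac12\,{}^t\nabla f_5\,(f_3'')^{-1}\nabla f_5,\qquad\dots
$$
With the commuting operators ${}^t(\delta_1,\dots,\delta_n)=(f_3'')^{-1}\nabla$ and the convention $(-1)!!=1$, we set
$$
[z_0^jz^\alpha]:=\frac{2^k}{(2k-1)!!}\,\delta^\alpha\lambda_k,\qquad k=|\alpha|.
$$
By linearity, this attaches a rational function $[M](u)$ to every form $M$.

\begin{theorem}\label{torelli}
Let $\C$ be non-hyperelliptic, $d\ge2$ and $N=(2d-1)(g-1)$. There are monomials $M_1,\dots,M_N$ of degree $d$ in $X_1,\dots,X_g$ and points $u_1,\dots,u_N$ with $\Delta:=\det([M_i](u_j))\ne0$. For every such choice, the forms
$$
\frac1\Delta\det\begin{pmatrix}
M&M_1&\cdots&M_N\\
[M](u_1)&[M_1](u_1)&\cdots&[M_N](u_1)\\
\vdots&\vdots&&\vdots\\
[M](u_N)&[M_1](u_N)&\cdots&[M_N](u_N)
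\end{pmatrix},
$$
where $M$ runs through the remaining monomials of degree $d$, have coefficients in $K$ and are a basis of the forms of degree $d$ vanishing on the canonical curve $(\omega_1:\dots:\omega_g)$.
\end{theorem}

The ideal is generated by the forms with $d=2,3$ when $g\ge4$, and by the form with $d=4$ when $g=3$. The formula involves only the derivatives of $\theta$ at the origin of order at most $2d+3$, whose number grows polynomially with $g$.

The differential $H(\omega_1,\dots,\omega_g)$ has a divisor of the form $2D$. When $D$ is reduced there are much shorter equations. In that case the restriction of $T$ to $H=0$ is a Fermat cubic, as McCrory, Shifrin and Varley \cite{MSV} observed for generic curves. Choosing $z_1,\dots,z_n$ suitably and multiplying $\theta$ by the exponential of a quadratic form, we reach
\begin{equation}\label{normal}
\theta=z_0-\tfrac13(z_1^3+\dots+z_n^3)+P+\cdots.
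\end{equation}
We write $\partial_i=\partial/\partial z_i$, denote the derivatives of $P$ by subscripts, and let $e_0,\dots,e_n$ be the coordinate vectors. The indices $i,j,k$ below are distinct elements of $\{1,\dots,n\}$.

\begin{theorem}\label{model}
Suppose that $D$ is reduced and that $\theta$ has the form (\ref{normal}).
\begin{itemize}
\item[a)] The following forms vanish on the canonical image of $\C$:
$$
P_{ijk},\qquad F_{ij}:=z_0P_{ij}-z_i^2z_j^2,\qquad
G_{ijk}:=P_{ij}(e_i)\,\partial_kF_{ik}-P_{ijj}(e_k)\,\partial_jF_{ij}.
$$
If $\C$ is non-hyperelliptic, it is the only component of positive dimension of their common zero locus.
\item[b)] If $g\ge4$ and $P_{1j}(e_1)\ne0$ for $2\le j\le n$, then the $P_{1jk}$ with $2\le j<k\le n$ are a basis of the quadrics through $\C$. For a general curve, $D$ is reduced and this condition holds for every odd characteristic.
\item[c)] The function $Y_i=z_i/z_0$ satisfies on $\C$
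$$
(dY_i/H)^2=4\,(z_i^5+P_i-z_iP_{ii}-P_{0i})(1,Y_1,\dots,Y_n).
$$
\end{itemize}
\end{theorem}

Thus the ideal of a general canonical curve of genus $g\ge5$ is generated by third partial derivatives of one quintic form. In genus three the curve is $z_1^2z_2^2=z_0P_{12}$. In genus two, part c) reads $y^2=4x^5-12P_1(1,x)$, a relation implicit in the classical expansion of the sigma function (\cite{Baker}).

This suggests that the terms of degree at most five should always suffice, with no hypothesis on $\C$ or $D$. We prove that they do. By an {\em odd theta function of} $\C$ we mean any $\theta$ as above, with $K=\CC$, multiplied by a non-zero constant and by the exponential of a quadratic form. Such factors appear when the homology basis is changed.

\begin{theorem}\label{five}
Let $\theta,\theta'$ be odd theta functions of two curves $\C,\C'$ of genus $g\ge2$. If their Taylor polynomials of degree five at the origin agree, then $\theta=\theta'$, and there is an isomorphism $\C\to\C'$ which pulls $(\omega'_1,\dots,\omega'_g)$ back to $\pm(\omega_1,\dots,\omega_g)$. In no genus can five be replaced by a smaller number.
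\end{theorem}

For non-reduced $D$ this is a uniqueness statement. The closed formula that we have for the generators in that case is the one in theorem \ref{torelli}, which uses higher derivatives.

The paper has two parts. The first one deals with residues along $D$. Section \ref{algebra} describes the algebra of functions on $D$, and sections \ref{residues} and \ref{contact} contain the algebraic statements behind theorems \ref{torelli} and \ref{five}. In the second part we relate the residues to $\theta$. Section \ref{legendre} rests on the description of the theta divisor as a translation hypersurface, which goes back to Lie and Wirtinger (cf. \cite{Little}). The quartics of section \ref{quintic} are tangent cones to divisors of the system $\Gamma_{00}$ of van Geemen and van der Geer \cite{GG}, so they are particular Dubrovin quartics. The behaviour of that system along $\C-\C$ is studied in \cite{PP}; we prove directly the cases we need. The three theorems are proved in section \ref{proofs}.

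\medskip
{\bf Notation and conventions:} Curves are smooth, projective and complex. We put $W=H^0(K_\C)$ and $V=W^*$, so that differentials are linear forms on $V$ and the canonical image lies in the space $\PP(V)$ of lines in $V$. The quadrics containing it form the space $I_2(\C)$. We fix an effective semicanonical divisor $D$ with $h^0(D)=1$, a differential $H$ with divisor $2D$, and a basis $z_0=H,z_1,\dots,z_n$ of $W$. We write $V_0=\ker H\cong\CC^n$, and $\Res_D$ for the sum of the residues at the points of $D$. A quadratic form and its symmetric bilinear form are denoted by the same letter.

We use the theorems of Noether, Enriques and Petri (\cite[III, \S\S2--3]{ACGH}). For non-hyperelliptic $\C$, the maps $\Sym^dW\to H^0(dK_\C)$ are onto, and for $g\ge4$ the ideal of $\C$ is generated by quadrics and cubics. The quadrics suffice unless $\C$ is trigonal or a plane quintic. In those cases they generate the ideal of a normal surface of degree $g-2$: the plane ($g=3$), a rational normal scroll (a quadric if $g=4$), or the Veronese surface.

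\part{ALGEBRAIC IDENTITIES}

\section{The algebra of the contact divisor}\label{algebra}

Since $h^0(K_\C-D)=1$, restriction identifies $V_0^*=W/\langle H\rangle$ with $H^0(K_\C|_D)$. Dually, $V_0$ is the space of polar parts $u$ bounded by $D$, with $\psi(u)=\Res_Du\psi$ for $\psi\in W$. It carries the cubic form
$$
\kappa(u):=\tfrac13\Res_Du^3H.
$$
We call $u$ {\em full} if its polar divisor is $D$. In that case, let $\varphi\in\langle z_1,\dots,z_n\rangle$ be the differential which agrees with $u^2H$ on $D$. It does not vanish at the points of $D$, so that near $D$ there is a unique function $t$ such that
$$
H=t^2\varphi,\qquad 1/t\ \text{ has polar part }\ u.
$$
This function is a local equation for $D$.

Fix a full $u$. Let $A=H^0(\mathcal O_D)$ and $\tr(a)=\Res_Da\varphi/t$. We identify $a\in A$ with $a/t\in V_0$ and with $a\varphi\in V_0^*$. The duality becomes the perfect pairing $\tr(ab)$, and
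\begin{equation}\label{kappa}
\kappa(a)=\tfrac13\tr(a^3),\qquad d\kappa(a)=a^2,\qquad\kappa''(a)=\text{multiplication by }2a.
\end{equation}
So the full vectors are those at which $\kappa''$ is invertible, $\varphi|_{V_0}=d\kappa(u)$, and $D$ is reduced exactly when $d\kappa$ vanishes only at the origin.

We regard $\zeta=\sum\zeta_{ij}\partial_i\partial_j\in\Sym^2V_0$ both as a differential operator and as a bilinear form on covectors. The space
$$
\Zz:=\{\zeta\in\Sym^2V_0:\ \zeta\kappa=0\}
$$
is the kernel of the multiplication $\Sym^2A\to A$, so its dimension is always $\binom n2$.

Near $D$ we lift the canonical map to $V$ by $\mathbf x:=(\psi\mapsto\psi/\varphi)$. As $H(\mathbf x)=t^2$, the reduction of $\mathbf x$ modulo $t$ is an element $\mathbf e\in V_0\otimes A=A\otimes A$. We view $A\otimes A$ as an algebra with scalars in the second factor, and denote by $m:A\otimes A\to A$ the multiplication.

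\begin{lemma}\label{casimir}
Let $q$ be the restriction to $V_0$ of some $Q\in I_2(\C)$. The derivative of the cubic form $a\mapsto q(a^2,a)$ at $\mathbf e$, in a direction $\nu\in A\otimes A$, is $m(\mathbf e)\,q(\mathbf e,\nu)$. Moreover $m(\mathbf e)\ne0$.
\end{lemma}

\pf By the definition of $\mathbf x$, we have $\mathbf e=\sum\epsilon_i\otimes\epsilon^i$ for two bases of $A$ dual with respect to $\tr$. Hence $\tr m(\mathbf e)=n\ne0$. Also $(a\otimes1)\mathbf e=(1\otimes a)\mathbf e$, because $\tr(b\,\cdot)\otimes1$ sends both sides to $ab$. So $\mathbf e\nu=m(\nu)\mathbf e$, and the derivative is
$$
q(\mathbf e^2,\nu)+2q(\mathbf e\nu,\mathbf e)=m(\mathbf e)q(\mathbf e,\nu)+2m(\nu)q(\mathbf e,\mathbf e).
$$
The last term is zero since $Q(\mathbf x)=0$. \fin

Suppose now that $D=p_1+\dots+p_n$ is reduced. This is always so for hyperelliptic $\C$, where $D$ is a sum of distinct Weierstrass points. We can choose local parameters $t_i$ at $p_i$, and the basis of $W$, so that
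\begin{equation}\label{local}
z_0=t_i^2dt_i,\qquad z_j=(\delta_{ji}+a_{ji}t_i+b_{ji}t_i^2+\cdots)\,dt_i\quad(1\le i,j\le n),
\end{equation}
with $\delta_{ji}$ the Kronecker symbol. Then $\kappa=\frac13\sum z_i^3$. Conversely, every basis in which $\kappa$ has this shape satisfies (\ref{local}) for a suitable numbering and suitable $t_i$. Indeed, the $z_i|_{V_0}$ are the factors of $\det\kappa''$, so $\kappa$ determines them up to order and cube roots of unity.

\begin{lemma}\label{skew}
The matrix $(a_{ij})$ is skew-symmetric. It is zero if $\C$ is hyperelliptic, and otherwise none of its columns is zero.
\end{lemma}

\pf The residues of $z_iz_j/z_0$ add up to $a_{ij}+a_{ji}$. In particular $a_{ii}=0$, so the $i$-th column vanishes exactly when the canonical map ramifies at $p_i$. \fin

\section{From residues to equations}\label{residues}

Write $\varphi=\sum s_iz_i$. Then $s=\nabla\kappa(u)$ is a system of local coordinates on the set of full vectors, and $\partial/\partial s=(\kappa'')^{-1}\nabla$. Since $t^{-2}=\sum s_iz_i/H$, we have
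\begin{equation}\label{derivative}
\frac{\partial^{|\alpha|}}{\partial s^\alpha}\,t^{-j}=\frac j2\Big(\frac j2-1\Big)\cdots\Big(\frac j2-|\alpha|+1\Big)\frac{z^\alpha}{\varphi^{|\alpha|}}\,t^{-j}.
\end{equation}
For odd $j$ the numerical factor is never zero. Residues are integrals over fixed small circles, so they commute with these derivatives.

\begin{lemma}\label{generate}
Let $\C$ be non-hyperelliptic, and let $\eta$ be a meromorphic differential near $D$. If $\Res_D(z^\alpha/\varphi^{|\alpha|})\eta=0$ for every monomial $z^\alpha$ in $z_1,\dots,z_n$, then $\eta$ is holomorphic at the points of $D$.
\end{lemma}

\pf The canonical map embeds the scheme $2D$ in the hyperplane $z_0=0$. So the functions $z_1/\varphi,\dots,z_n/\varphi$ separate the points of $D$ and provide a local parameter at each of them. Polynomials in these functions therefore have arbitrary jets along $D$. \fin

\begin{theorem}\label{algebraic-formula}
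Let $\C$ be non-hyperelliptic. A form $M$ of degree $d$ vanishes on $\C$ if and only if
$$
\Res_D\frac M{H^d}\,\frac H{t^3}=0\qquad\text{for every full }u.
$$
\end{theorem}

\pf The condition is clearly necessary. If it holds, we differentiate it by (\ref{derivative}) and apply lemma \ref{generate}. We find that $(M/H^d)\varphi/t$ is holomorphic along $D$. So the function $M/H^d$ vanishes on $D$. It has no poles elsewhere, hence it is zero. \fin

\section{Canonical curves in close contact}\label{contact}

Let $\C,\C'$ be non-hyperelliptic curves whose spaces of differentials are both identified with $W$, so that both lie in $\PP(V)$. We mark with primes the objects attached to $\C'$. Assume that $H$ has divisors $2D$ and $2D'$, with $h^0(D)=h^0(D')=1$, and that $\kappa=\kappa'$. Fix a full $u$. The differentials $\varphi$ and $\varphi'$ are then given by the same element of $W$. We consider three conditions:
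\begin{itemize}
\item[i)] $\Res_DR(\mathbf x)\varphi/t^3=\Res_{D'}R(\mathbf x')\varphi'/t'^3$ for every polynomial $R$ on $V$.
\item[ii)] For every $\zeta\in\Zz$, some quartic vanishing on $\C\cup\C'$ restricts to $\zeta(d\kappa,d\kappa)$ on $V_0$.
\item[iii)] For every $Q\in I_2(\C)$, with restriction $q$ to $V_0$, and every unit $b\in A$, some cubic vanishing on $\C\cup\C'$ restricts to $q(ba^2,a)$ on $V_0=A$.
\end{itemize}

\begin{lemma}\label{r}
If i) holds, there is a linear form $r$ on $I_2(\C)$ such that
$$
I_2(\C')=\{Q+r(Q)H^2:\ Q\in I_2(\C)\}.
$$
\end{lemma}

\pf By lemma \ref{generate}, a quadric $Q$ contains the scheme $3D$ exactly when the left side of i) vanishes on all multiples of $Q$. So $3D$ and $3D'$ lie on the same quadrics. Since $h^0(2K_\C-3D)=1$, these form the space $I_2(\C)\oplus\langle H^2\rangle$, and likewise for $\C'$. \fin

\begin{theorem}\label{rigid}
If i), ii) and iii) hold, then $\C=\C'$.
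\end{theorem}

\pf Suppose that $\C\ne\C'$. In the first three steps we show that $r=0$, which is trivial for $g=3$. In the fourth we reach a contradiction.

\smallskip
{\em Step 1: $g\ge5$ and one of the curves is trigonal or a plane quintic.} We use only lemma \ref{r}, which is symmetric, so we may assume that this curve is $\C$. A syzygy $\sum l_\alpha Q_\alpha=0$, with $l_\alpha\in W$ and $Q_\alpha\in I_2(\C)$, shows that $H^2\sum r(Q_\alpha)l_\alpha$ vanishes on $\C'$. Hence $\sum r(Q_\alpha)l_\alpha=0$. Now $I_2(\C)$ is spanned by the $2\times2$ minors of the $2\times(g-2)$ matrix of a scroll, or of a generic symmetric $3\times3$ matrix. Each minor belongs to a $2\times3$ submatrix. The three minors of this submatrix satisfy a syzygy whose coefficients are, up to sign, the entries of its first row. These are linearly independent, so $r=0$.

\smallskip
{\em Step 2: both ideals are generated by quadrics.} By lemma \ref{r}, the quadric $H^2$ cuts the same scheme $4D=4D'$ on both curves. We identify neighbourhoods of $D$ and $D'$ by a biholomorphism inducing the identity on this scheme. Then
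$$
\mathbf x'=\mathbf x+t^4\nu,\qquad t'=\rho t,\qquad\varphi'=\beta\varphi,
$$
where $\nu$ is holomorphic with values in $V$ and $\rho,\beta$ are units. Applying $H$ to the first equality gives $\rho^2=1+t^2H(\nu)$.

Condition i) and lemma \ref{generate} give $\beta\rho^{-3}\equiv1\pmod{t^3}$. For a cubic form $R$, the residue theorem applied to $R/H^2$ on each curve gives
$$
\Res_DR(\mathbf x)\frac{\varphi}{t^4}=0,\qquad\Res_DR(\mathbf x)\,\beta\rho^{-4}\frac{\varphi}{t^4}=0.
$$
The cubic forms restrict to a subspace of $H^0(\mathcal O_{4D})$ of dimension $h^0(3K_\C)-h^0(K_\C)=4g-5$, which is a hyperplane. The two residue functionals are therefore proportional, so $\beta\rho^{-4}$ is constant modulo $t^4$. Hence $\rho$ is constant modulo $t^3$, and this means that $H(\nu)\equiv0\pmod t$. So the reduction of $\nu$ modulo $t$ lies in $V_0\otimes A=A\otimes A$.

Take $Q\in I_2(\C)$, and the cubic $G$ given by iii) with $b=1$. We divide the equalities $(Q+r(Q)H^2)(\mathbf x')=0$ and $G(\mathbf x')=0$ by $t^4$ and reduce modulo $t$. Using $Q(\mathbf x)=G(\mathbf x)=0$ and lemma \ref{casimir}, we find in $A$
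$$
2q(\mathbf e,\nu)+r(Q)=0,\qquad m(\mathbf e)\,q(\mathbf e,\nu)=0.
$$
Thus $r(Q)m(\mathbf e)=0$, and $r(Q)=0$.

\smallskip
{\em Step 3: $g=4$.} Let $Q$ span $I_2(\C)$. Its restriction $q$ is non-zero, as $Q$ is irreducible. It is not the square of a linear form, because that form would vanish on $D$. Write $q(a,a')=\tr(\hat q(a)a')$ with $\hat q:A\to A$ linear.

We claim that the cubics $q(ba^2,a)=\tr(ba^2\hat q(a))$ are not all proportional. Otherwise, since the units $b$ span $A$, we would have $a^2\hat q(a)=k(a)\epsilon$ for a fixed $\epsilon\in A$ and a cubic form $k\ne0$. Differentiating $\hat q(a)=k(a)\epsilon a^{-2}$ at a general $a$ gives
$$
q(v,v')=\frac{dk_a(v)\,q(a,v')}{k(a)}-2k(a)\tr(\epsilon a^{-3}vv').
$$
The symmetry in $v,v'$ forces $dk\wedge dq=0$. By Euler's identity $k^2/q^3$ is then constant, and $q$ is a square. This proves the claim.

So two independent cubics contain $\C\cup\C'$, which has degree $12>9$. They have a greatest common divisor of degree one or two. The cofactors cut out a curve of degree at most four, which contains neither sextic. Hence the common divisor vanishes on both curves, and $r=0$.

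\smallskip
{\em Step 4.} Now $I_2(\C)=I_2(\C')$ and $\C\ne\C'$, so the quadrics cut out a normal surface $S$ of degree $g-2$ containing both curves. Since $4(g-2)<2(2g-2)$, all the quartics in ii) vanish on $S$. So the forms $\zeta(d\kappa,d\kappa)$ vanish on the curve $S\cap\{H=0\}$.

If $D$ is reduced, these forms include all $z_i^2z_j^2$ with $i\ne j$, in the basis (\ref{local}). They have finitely many common zeros, a contradiction.

If $p$ is a multiple point of $D$, let $\sigma\in A$ span the socle at $p$. Then $\sigma^2=0$ and $\tr\sigma\ne0$. So $\zeta=\sigma\otimes\sigma$ lies in $\Zz$, and $\zeta(a^2,a^2)=(\tr\sigma)^2a(p)^4$. Hence a linear form $\psi\notin\langle H\rangle$ vanishes at all points of $S\cap\{H=0\}$. But this hyperplane section has no multiple component. For the plane this is clear. On a scroll such a component would be a ruling, and $D$ would contain a divisor of a $g^1_3$. On the Veronese surface $D$ would be a line section of the quintic. Both are excluded by $h^0(D)=1$. So $\psi/H$ has no poles on $S$ and is constant, which is impossible because $S$ spans $\PP(V)$. \fin

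\part{ANALYTIC IDENTITIES}

From here on $\theta=H+T+P+\cdots$ is an odd theta function of $\C$, regarded as a function on $V$. We use Riemann's theorems in the following form (\cite[I, \S5 and VI, \S1]{ACGH}). The linear term $H$ has divisor $2D$, with $h^0(D)=1$. The map $E\mapsto\int_D^E$ identifies the effective divisors near $D$ with a neighbourhood of $0$ in $\{\theta=0\}$, and the tangent hyperplane at $\int_D^E$ is given by the differential vanishing on $E$. Finally, if $y\in\C$, $v\in V$ and the class $D+y+v$ contains a unique effective divisor, this is the divisor of zeros of $x\mapsto\theta(\int_y^x-v)$.

\section{The Legendre transform of the theta divisor}\label{legendre}

\begin{proposition}\label{moments}
We have $f_3=\kappa$. For every full $u$ and every form $M$ of degree $d$,
$$
\lambda_k(u)=\frac2{(2k+1)(2k+3)}\Res_D\frac H{t^{2k+3}},\qquad[M](u)=\frac23\Res_D\frac M{H^d}\,\frac H{t^3}.
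$$
\end{proposition}

\pf For small $\tau$, let $D_\tau$ be the divisor of $t-\tau$ near $D$, and let $v(\tau)=\int_D^{D_\tau}$. For $\psi\in W$,
$$
\frac d{d\tau}\psi(v(\tau))=\Res_{D_\tau}\frac\psi{t-\tau}=\sum_{j\ge0}\tau^j\Res_D\frac\psi{t^{j+1}}.
$$
The terms with odd $j$ vanish by the residue theorem, since $t^{-2}=\varphi/H$ is a global function with poles only on $D$. Hence
\begin{equation}\label{arc}
\psi(v(\tau))=\sum_{k\ge0}\frac{\tau^{2k+1}}{2k+1}\Res_D\frac\psi{t^{2k+1}},
\end{equation}
and in particular $v(\tau)=\tau u+O(\tau^3)$.

The differential $H-\tau^2\varphi=(t^2-\tau^2)\varphi$ vanishes on $D_\tau$, so it gives the tangent hyperplane to $z_0=f(z)$ at $v(\tau)$. That is, $\nabla f(z(v(\tau)))=\tau^2s$. The leading term is $\nabla f_3(u)=s=\nabla\kappa(u)$, so $f_3=\kappa$ and $\delta_i=\partial/\partial s_i$. The same equality says that $z(v(\tau))/\tau$ is the critical point in the definition of the $\lambda_k$, for $\varepsilon=\tau^2$. Therefore
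$$
\sum_k\lambda_k(u)\tau^{2k+3}=(\tau^2\varphi-H)(v(\tau)).
$$
By (\ref{arc}), $\lambda_k=(\frac1{2k+1}-\frac1{2k+3})\Res_DH/t^{2k+3}$, which is the first formula. For $|\alpha|=k$, (\ref{derivative}) now gives
$$
\delta^\alpha\lambda_k=\frac23\,\frac{(2k-1)!!}{2^k}\Res_D\frac{z^\alpha}{H^k}\,\frac H{t^3},
$$
which is the second. \fin

In particular $T|_{V_0}=-\kappa$. Multiplying $\theta$ by the exponential of a quadratic form $R$ adds $RH$ to $T$. So for reduced $D$ the form (\ref{normal}) can be reached, and it implies (\ref{local}).

\section{Identities for the quintic term}\label{quintic}

\subsection{Reduced contact divisors}
In this subsection we assume (\ref{normal}) and (\ref{local}). The curve may be hyperelliptic.

\begin{lemma}\label{P}
For distinct $i,j,k\ge1$ we have $P_{ij}(e_i)=a_{ij}^2$, $P_{ijj}(e_k)=a_{ij}a_{ik}$ and
$$
P_{ijk}\equiv2\,(a_{ij}a_{ik}z_jz_k+a_{ji}a_{jk}z_iz_k+a_{ki}a_{kj}z_iz_j)\pmod{z_0}.
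$$
\end{lemma}

\pf The hypersurface $\theta=0$ is parametrized by
$$
z_0=\tfrac13\sum_it_i^3,\qquad z_j=t_j+\sum_i\left(\tfrac12a_{ji}t_i^2+\tfrac13b_{ji}t_i^3\right)+\cdots.
$$
Put $A_j=\sum_ia_{ji}z_i^2$ and $B_j=\sum_ib_{ji}z_i^3$. Inverting, we get
$$
t_j=z_j-\tfrac12A_j+\tfrac12\sum_ia_{ji}z_iA_i-\tfrac13B_j+\cdots.
$$
We substitute this in $z_0$ and use the skew-symmetry of $(a_{ij})$:
$$
f_5=-\tfrac14\sum_jz_jA_j^2-\tfrac13\sum_jz_j^2B_j.
$$
By (\ref{normal}), $P\equiv-f_5\pmod{z_0}$, and the formulas follow by differentiation. \fin

\begin{proposition}\label{identities}
For distinct $i,j,k\ge1$ we have on $\C$
$$
F_{ij}=0,\qquad\partial_kF_{ij}=0,\qquad\partial_jF_{ij}=a_{ji}H^2dY_i.
$$
Moreover, the equality in theorem \ref{model} c) holds.
\end{proposition}

\pf Fix a point $y=p_0$ outside $D$, with a local parameter $t_0$. Then $h^0(D+y)=1$, so every small $v\in V$ can be written uniquely as $\sum_{l=0}^n\gamma_l(\tau_l)$ with small $\tau_l=\tau_l(v)$, where $\gamma_l(\tau)$ is the integral from $p_l$ to the point $t_l=\tau$. For $j\ge1$ we have $\gamma_j'(0)=e_j$ and $\gamma_j''(0)=\sum_{i\ge1}a_{ij}e_i$, while $\gamma_0'(0)$ is proportional to $e_0+\sum Y_i(y)e_i$. Differentiating at $v=0$ we obtain, for distinct $i,j\ge1$ and all $l$,
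$$
\partial_i\tau_l=\delta_{il},\qquad\partial_i\partial_j\tau_l=0,\qquad\partial_j^2\tau_i=-a_{ij},\qquad\partial_0\tau_i=-Y_i(y).
$$

Let $\ell=\log\theta$. Its derivatives of order at least two are periodic. Evaluated at $\int_y^x$, they are meromorphic functions of $x\in\C$ with poles only at the $p_l$. Since $h^0(D+y)=1$, such a function is determined, up to an additive constant, by its polar terms of order at least two.

Near $x=p_l$, the function $\theta(\int_y^x-v)$ is a unit times $t_l-\tau_l(v)$. So these polar terms are $-\partial_a\tau_l\,\partial_b\tau_l/t_l^2$ for $\ell_{ab}$, where $0\le a,b\le n$. For $\ell_{ijb}$ they are
$$
(\partial_i\tau_l\,\partial_j\partial_b\tau_l+\partial_j\tau_l\,\partial_i\partial_b\tau_l)/t_l^2.
$$
The only such term of $Y_i$ is $1/t_i^2$. Therefore, up to constants, we have at $\int_y^x$
\begin{equation}\label{wp}
\begin{gathered}
\ell_{ij}=0,\qquad\ell_{ijk}=0,\qquad\ell_{ijj}=a_{ji}(Y_i(x)-Y_i(y)),\\
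\ell_{ii}=-Y_i(x)-Y_i(y),\qquad\ell_{0i}=Y_i(x)Y_i(y).
\end{gathered}
\end{equation}

Now let $x$ tend to $y$. With $\sigma=\int_y^xH$, we have $\int_y^x=\sigma\,(1,Y_1(y),\dots,Y_n(y))+O(\sigma^2)$. Near the origin, in a cone around this direction, (\ref{normal}) gives an expansion in homogeneous terms of degrees $1,3,\dots$:
$$
\ell_i=-\frac{z_i^2}{z_0}+\Big(\frac{P_i}{z_0}+\frac{z_i^2T}{z_0^2}\Big)+\cdots,\qquad T=-\tfrac13\sum_jz_j^3.
$$
It shows that all the constants in (\ref{wp}) are zero. It also gives $\ell_{ij}=F_{ij}/z_0^2+\cdots$, so the lowest terms in $\sigma$ of the first line of (\ref{wp}) are the three stated identities.

By the second line, $\ell_{ii}^2-4\ell_{0i}=(Y_i(x)-Y_i(y))^2$. In the expansion of the left side the term of degree zero vanishes identically. The term of degree two, at $z_0=1$, is
$$
-4z_i(P_{ii}+2z_iT-z_i^4)-4(P_{0i}-P_i-2z_i^2T)=4(z_i^5+P_i-z_iP_{ii}-P_{0i}).
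$$
Comparing the coefficients of $\sigma^2$ gives the last assertion. \fin

\subsection{Arbitrary contact divisors}
For $\zeta\in\Zz$ we have $\zeta T=cH$ with $c\in\CC$. We define
$$
F_\zeta:=H\,(\zeta P-cT)-\zeta(dT,dT).
$$
Expanding, we see that $\theta^2(\zeta\log\theta-c)=F_\zeta+\cdots$. When $\theta$ is multiplied by the exponential of a quadratic form $R$, both $\zeta\log\theta$ and $c$ increase by $\zeta R$, so $F_\zeta$ does not change. In the situation (\ref{normal}), the operators $\partial_i\partial_j$ with $1\le i<j\le n$ are a basis of $\Zz$, and the corresponding quartics are the $F_{ij}$.

\begin{proposition}\label{general}
Let $\C$ be non-hyperelliptic, with no hypothesis on the multiplicities of $D$.
\begin{itemize}
\item[a)] For every $\zeta\in\Zz$, the quartic $F_\zeta$ vanishes on $\C$.
\item[b)] Let $v\in V_0$ be full, let $q$ be the restriction to $V_0$ of some $Q\in I_2(\C)$, and let $\zeta\in\Sym^2V_0$ correspond to $q$ under $\kappa''(v):V_0\cong V_0^*$. Then $\zeta\in\Zz$, and the cubic $\partial_vF_\zeta$ vanishes on $\C$.
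\end{itemize}
\end{proposition}

\pf Suppose first that $D$ is reduced. Part a) is in proposition \ref{identities}. Write $q=\sum q_{ij}z_iz_j$ with $q_{ij}=q_{ji}$. The vanishing of $Q$ on $2p_i$ gives $q_{ii}=0$ and $\sum_jq_{ij}a_{ji}=0$. So $\zeta=\sum q_{ij}\partial_i\partial_j/(4v_iv_j)$ lies in $\Zz$, and proposition \ref{identities} gives on $\C$
$$
\partial_vF_\zeta=\sum_i\frac1{2v_i}\Big(\sum_jq_{ij}a_{ji}\Big)H^2dY_i=0.
$$

The moduli space of curves with an odd theta characteristic is irreducible, since the monodromy is transitive on odd characteristics. The locus where $h^0(D)=1$ and $D$ is reduced is Zariski open, and it contains hyperelliptic points. So it is dense. In a small universal deformation of $\C$, the function $\theta$ varies holomorphically, and $V_0$, $\Zz$ and $I_2$ are vector bundles, being kernels of maps of constant rank. The data $\zeta$ in a), and $v,Q$ in b), thus extend to the nearby curves, and the general case follows by continuity. \fin

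\section{Proof of main results}\label{proofs}

\noindent{\bf Proof of theorem \ref{torelli}:} By proposition \ref{moments} and theorem \ref{algebraic-formula}, the map $M\mapsto[M]$ induces an injection of the $N$-dimensional space $H^0(dK_\C)$ into the functions of $u$. Hence the evaluations at $N$ general points are a basis of the dual space. Some $N$ monomials are a basis of $H^0(dK_\C)$, and for these choices $\Delta\ne0$.

Conversely, $\Delta\ne0$ implies that both families are bases. The displayed form is $E=M-\sum c_iM_i$ for certain $c_i\in\CC$. We have $[E](u_j)=0$ for all $j$, because the determinant acquires two equal rows. So $E$ vanishes on $\C$, and the $c_i$ are the coordinates of $M$ in the basis $M_1,\dots,M_N$. They lie in $K$, since all these sections are defined over $K$. Such relations, one for each remaining monomial, are a basis of the kernel of $\Sym^dW\to H^0(dK_\C)$. \fin

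\noindent{\bf Proof of theorem \ref{model}:} We have $\partial_kF_{ij}=z_0P_{ijk}$, and by lemma \ref{P}
$$
G_{ijk}=a_{ij}(a_{ij}\partial_kF_{ik}-a_{ik}\partial_jF_{ij}).
$$
So the vanishing in a), and part c), follow from proposition \ref{identities}.

Let $\C$ be non-hyperelliptic. A component of positive dimension of the zero locus meets $z_0=0$. Because of the $F_{ij}$, it does so at one of the points $e_i$, which lie on $\C$. By lemma \ref{skew} there is a $j$ with $a_{ij}\ne0$. At $e_i$ we have
$$
dF_{ij}=a_{ij}^2dz_0,\qquad dG_{ijk}\equiv-2a_{ij}^2dz_k\pmod{dz_0,dz_j}.
$$
These are $g-2$ independent differentials, so near $e_i$ the zero locus is $\C$. This proves a).

For b), lemma \ref{P} shows that $z_jz_k$, with $2\le j<k$, occurs in $P_{1jk}$ with coefficient $2a_{1j}a_{1k}\ne0$, and in no other quadric of the list. So these $\binom{g-2}2$ quadrics are independent. The curve is non-hyperelliptic by lemma \ref{skew}, so this number is $\dim I_2(\C)$.

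If $a_{ij}=0$ with $i\ne j$, both $z_0$ and $z_i$ vanish on $D-p_i+p_j$, so that $h^0(D-p_i+p_j)\ge2$. For every $g\ge4$ there is a curve with a point $p$ such that $(2g-2)p$ is canonical and $h^0((g-1)p)=1$ (\cite{Bullock}). On nearby curves with reduced $D$, all the divisors $D-p_i+p_j$ are close to $(g-1)p$. They have $h^0=1$ by semicontinuity. This Zariski open condition therefore holds on a dense subset of the moduli space of odd theta characteristics. That space is irreducible and finite over the moduli space of curves, which gives the last assertion of b). \fin

\noindent{\bf Proof of theorem \ref{five}:} We identify the spaces of differentials of the two curves by $\omega_i\leftrightarrow\omega_i'$. The forms $H,T,P$ are common to both, and hence so are $f_3=\kappa$, $f_5$, $\lambda_0$ and $\lambda_1$.

Suppose that both curves are non-hyperelliptic. We check the conditions of section \ref{contact}. It is enough to prove i) for $R=z_0^jz^\alpha$. For $j\ge2$ both residues are zero. For $j=0,1$, proposition \ref{moments} and (\ref{derivative}) show that both are the same multiple of $\delta^\alpha\lambda_{1-j}(u)$. The quartics $-F_\zeta$ give ii), by proposition \ref{general} a).

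For iii), lemma \ref{r} shows that $q$ is also the restriction of a quadric through $\C'$. So the cubic $\partial_vF_\zeta$ of proposition \ref{general} b), with $v=b^{-1}\in A=V_0$, vanishes on both curves. By (\ref{kappa}), $F_\zeta$ restricts to $-\frac14q(ba^2,ba^2)$ on $V_0$, and so $-\partial_vF_\zeta$ restricts to $q(ba^2,a)$.

By theorem \ref{rigid} the two canonical curves coincide. The two identifications of $W$ with $H^0(K_\C)$ then differ by a scalar $\mu$. The definition of $\kappa$ gives $\kappa'=\mu^{-2}\kappa$, so $\mu=\pm1$.

Suppose now that $\C$ is hyperelliptic. Then $D$ is reduced, and so is $D'$, since this can be read from $\kappa$. We bring both functions to the form (\ref{normal}) by the same transformation. By lemmas \ref{skew} and \ref{P}, all the $a_{ij}$ and $a'_{ij}$ vanish, and $\C'$ is hyperelliptic. By proposition \ref{identities}, the $g-2$ cubics $\partial_jF_{1j}$, $2\le j\le n$, vanish on both canonical images. Their differentials at $e_1$ are $-2dz_j$ modulo $dz_0$, hence independent. So the two images, which are irreducible curves through $e_1$, coincide.

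The function $dY_1/H$ is non-zero and changes sign under the hyperelliptic involution, so it generates the function field of the curve over that of the canonical image. By theorem \ref{model} c), its square is the same for both curves. We obtain an isomorphism $\C\to\C'$ respecting all the $Y_i$ and $dY_1/H$, and hence all the differentials.

In both cases the isomorphism takes $D$ to $D'$. As $\theta$ and $\theta'$ are odd, the sign is immaterial: they belong to the same curve, the same basis of differentials and the same theta characteristic. So $\theta'=ce^R\theta$ with $c$ constant and $R$ a quadratic form. The terms of degrees one and three give $c=1$ and $R=0$.

Finally, by (\ref{normal}), all curves with a reduced $D$ have odd theta functions with one and the same Taylor polynomial of degree four. They include the general curve and every hyperelliptic curve, so the number five cannot be lowered. \fin

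We close with the case treated in \cite{Guardia}, where no diagonalization of $T$ is needed and hyperflexes are allowed.

\begin{corollary}
Let $\C$ be non-hyperelliptic of genus three, and let $w$ be any odd characteristic. Up to a scalar there is a unique non-zero $\zeta\in\Sym^2V_0$ with $\zeta T=cH$ for some $c\in\CC$. An equation for $\C$, proportional to one with coefficients in $K$, is
$$
\zeta(dT,dT)=H\,(\zeta P-cT).
$$
\end{corollary}

\pf Here every odd characteristic has $h^0=1$, and $\dim\Zz=1$. The quartic $F_\zeta$ vanishes on $\C$ by proposition \ref{general}. It is non-zero, because its restriction to $V_0$ is $-\zeta(a^2,a^2)$ and the squares are dense in $A$. \fin

\end{document}
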